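\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\widetilde{Fl}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\etW}{\widehat{W}}
\newcommand{\Xo}{\mathring{X}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Projected Richardson varieties and affine Schubert varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Lam matched the projected Richardson varieties of a partial flag variety $G/P$ with certain affine Schubert varieties, compatibly with closure orders and with classes in equivariant cohomology and $K$-theory. We give a short proof of these theorems for all dominant coweights. We extend the identity of classes from the translations in a double coset $Wt^{-\la}W$ to the whole double coset. At the longest element the extended identity is a statement about the class of a point, and Demazure operators carry it to every other element. The same induction determines the Bruhat order on the double coset.
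\end{abstract}

\maketitle

\section{Introduction}

Fix a connected quasi-simple group $G$ over $\C$ and two opposite Borel subgroups $B$ and $B^-$, with common torus $T$ and Weyl group $W$. For $x,y\in W$ put $X^x=\overline{BxB/B}$ and $X_y=\overline{B^-yB/B}$. The Richardson variety $X^x_y=X^x\cap X_y$ is nonempty exactly when $y\le x$. For a parabolic subgroup $P\supset B$, its image $\Pi^x_y$ under $\pi:G/B\to G/P$ is a \emph{projected Richardson variety}. These varieties are the closed strata of a stratification of $G/P$ that goes back to Lusztig \cite{L}. Their inclusions were determined by Rietsch \cite{R} and by Goodearl and Yakimov \cite{GY}, and their geometry was studied by Knutson, Lam, and Speyer \cite{KLS2}.

Suppose that $P$ is the parabolic subgroup attached to a dominant coweight $\la$, and that $x$ is a minimal coset representative for it. Extending the results of \cite{KLS} on Grassmannians, He and Lam \cite{HL} attached to $\Pi^x_y$ the element $\theta(x,y)=yt^{-\la}x^{-1}$ of the Iwahori-Weyl group. Their combinatorial theorem says that $\theta$ turns inclusion into the opposite Bruhat order, and that its image is the admissible part of $Wt^{-\la}W$. Their $K$-theoretic theorem is the identity
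\begin{equation}\label{E:main}
p_*([\co_{\Pi^x_y}])=q^*(\psi^{\theta(x,y)})\quad\text{in }K_T(\Gr_\la).
\end{equation}
Here $p$ embeds $G/P$ in the spherical Schubert variety $\Gr_\la$ of the affine Grassmannian, $\psi^z$ is a Schubert class of the affine flag variety $\Fl$, and $q:\Gr_\la\to\Fl$ regards a based loop as a free loop. They also proved the analogue of \eqref{E:main} in cohomology. We give new proofs of all three theorems, in their original generality.

The proof of \eqref{E:main} in \cite{HL} evaluates both sides at fixed points. It uses the subword formula for localizations, sums over the fixed points in the fibers of $\pi$, and collapses the resulting multiple sum by an inversion formula of Kostant and Kumar. Fan, Guo, Su, and Xiong \cite{FGSX} found a simpler method, based on left and right Demazure-Lusztig operators, and used it to refine the cohomological statement to Segre-MacPherson classes. Su, Xiong, and Zhong \cite{SXZ} carried this over to motivic Chern classes, and they observe that the method also applies to Schubert classes. In both papers the left and right operators are combined into a relation between the classes indexed by $z$, $sz$ and $zs$, which is then verified on each side. In \cite{SXZ} this relation has four cases, obtained on $G/P$ from eight. In another direction, Snider \cite{S}, Galashin, Karp, and Lam \cite{GKL}, and Huang \cite{Hu} lifted $\theta$ to stratified isomorphisms on charts of $G/P$.

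We take from \cite{FGSX,SXZ} the idea of using operators on both sides. What we add is a stronger statement in which the two sides do not interact. The map $q^*$ sees only the values of $\psi^z$ at translations $t^\chi$, and the set of translations is not stable under left or right multiplication by a reflection. We therefore evaluate at all elements $t^\chi u$ of $Wt^{-\la}W$, where $u\in W$, and we translate one of the two finite Schubert varieties by $u$:
\begin{equation}\label{E:intro}
\psi^{\theta(x,y)}(t^\chi u)=p_*\pi_*\bigl([\co_{X_y}]\cdot[\co_{uX^x}]\bigr)\big|_{t^\chi}.
\end{equation}
A left Demazure operator now acts only on the first factor, and a right one only on the second. So, as in the classical construction of Schubert classes \cite{BGG,D}, it suffices to treat the case where both factors are points. Setting $u=1$ gives \eqref{E:main}. We need no subword formula, no inversion formula, no sum over a fiber, no list of normal weights, and no case analysis of descents.

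Section \ref{s:comb} sets up the induction and uses it to prove the combinatorial theorem. Section \ref{s:geom} checks directly that the order in that theorem is the closure order. Section \ref{s:K} proves \eqref{E:intro} and \eqref{E:main}; from the earlier sections it needs only the notation and Subsection \ref{ss:moves}. No result of \cite{HL,FGSX,SXZ} is assumed. Apart from standard properties of the Bruhat order and of Schubert classes, we quote the formula $\pi_*([\co_{X_y}][\co_{X^x}])=[\co_{\Pi^x_y}]$ from \cite{Bri,KLS2}. It concerns only finite flag varieties, and it is also the starting point of the computation in \cite{HL}.

\section{Combinatorial comparison}\label{s:comb}

\subsection{}\label{ss:not}
Let $R^+$ be the set of roots of $B$, with sum $2\rho$. Let $\al_i$ and $s_i$, for $i\in S$, be the simple roots and simple reflections, and let $w_S$ be the longest element of $W$. Throughout, $s$ stands for some $s_i$ with $i\in S$. For $J\subset S$, we write $W_J$ for the parabolic subgroup and $W^J$ for the set of shortest representatives of $W/W_J$.

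The Iwahori-Weyl group is $\etW=\{t^\chi w;\ \chi\in X_*(T),\ w\in W\}=W_a\rtimes\Omega$. Here $W_a$ is the affine Weyl group and $\Omega$ consists of the elements of length zero. Each coset of $W_a$ carries a copy of the Bruhat order, and different cosets are incomparable. Put $\epsilon(\beta)=0$ for positive roots $\beta$ and $\epsilon(\beta)=1$ for negative ones. The length formula of \cite{IM} can be written as
\begin{equation}\label{E:IM}
\ell(t^\chi w)=\sum_{\gamma\in R^+}\bigl|\langle\chi,\gamma\rangle+\epsilon(w^{-1}\gamma)-\epsilon(\gamma)\bigr|.
\end{equation}
The summand is unchanged by $\gamma\mapsto-\gamma$, so the sum may be taken over any positive system.

We use the lifting property of the Bruhat order \cite[Proposition 2.2.7]{BB} in three forms. Let $z,z'\in\etW$ and $a,x\in W$.

(a) If $sz<z$, then $z'\ge sz$ if and only if $z'\ge z$ or $sz'\ge z$.

(b) If $zs<z$, then $z'\ge zs$ if and only if $z'\ge z$ or $z's\ge z$.

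(c) If $sx>x$, then $a\le sx$ if and only if $a\le x$ or $sa\le x$.

\subsection{}\label{ss:moves}
From now on $\la\in X_*(T)$ is dominant, $J=\{i\in S;\ \langle\la,\al_i\rangle=0\}$, and $D=Wt^{-\la}W$. For $x,y\in W$ set
\[
\theta(x,y)=yt^{-\la}x^{-1}=t^{-y\la}\,yx^{-1}.
\]
The stabilizer of $\la$ is $W_J$, so the fibers of $\theta:W\times W\to D$ are the sets $\{(xv,yv);\ v\in W_J\}$. In particular $\theta$ restricts to a bijection $W^J\times W\to D$. We include the proof of the following well-known formula.

\begin{lem}\label{L:length}
If $(x,y)\in W^J\times W$, then $\ell(\theta(x,y))=\langle\la,2\rho\rangle+\ell(y)-\ell(x)$.
\end{lem}

\begin{proof}
Summing over $\gamma=y\beta$ with $\beta\in R^+$ in \eqref{E:IM}, we get
\[
\ell(\theta(x,y))=\sum_{\beta\in R^+}\bigl|\langle\la,\beta\rangle+\epsilon(y\beta)-\epsilon(x\beta)\bigr|.
\]
If $\langle\la,\beta\rangle=0$, then $\epsilon(x\beta)=0$ because $x\in W^J$. So the absolute values can be dropped.
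\end{proof}

Thus $m=\theta(1,w_S)$ is the unique longest element of $D$. Consider two kinds of moves on $W^J\times W$:
\begin{enumerate}
\item[(L)] replace $(x,y)$ by $(x,sy)$, where $sy<y$;
\item[(R)] replace $(x,y)$ by $(sx,y)$, where $sx>x$ and $sx\in W^J$.
\end{enumerate}
By Lemma \ref{L:length}, the move (L) changes $z=\theta(x,y)$ to $sz<z$, and (R) changes it to $zs<z$. Deleting the first letter of a reduced word for an element of $W^J$ leaves an element of $W^J$. Hence \emph{every pair in $W^J\times W$ is reached from $(1,w_S)$ by a sequence of moves}. Both of our inductions run along such a sequence.

\subsection{}
The first induction describes the Bruhat order on $D$.

\begin{prop}\label{P:order}
For $(x,y)\in W^J\times W$ we have
\[
\{z'\in D;\ z'\ge\theta(x,y)\}=\{\theta(a,b);\ a,b\in W,\ a\le x,\ b\ge y\}.
\]
\end{prop}

\begin{proof}
For $(x,y)=(1,w_S)$ both sets are $\{m\}$. A move (L) transforms each of the two sets by the rule $E\mapsto E\cup sE$. This is \ref{ss:not}(a), applied to $\theta(x,y)$ for the first set and to $y$ for the second. A move (R) transforms each by the rule $E\mapsto E\cup Es$. This is \ref{ss:not}(b) for the first set and \ref{ss:not}(c) for the second.
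\end{proof}

As in \cite{HL}, for pairs in $W^J\times W$ write $(x',y')\preceq(x,y)$ when some $v\in W_J$ satisfies $x'v\le x$ and $y'v\ge y$. Give $(x,y)$ the degree $\ell(x)-\ell(y)$, and let $Q_J=\{(x,y)\in W^J\times W;\ y\le x\}$. The admissible set $\Adm(-w_S\la)$ of Kottwitz and Rapoport \cite{KR} consists of the $z\in\etW$ such that $z\le t^{-a\la}$ for some $a\in W$.

\begin{thm}[{\cite[Theorem 2.2]{HL}}]\label{T:comb}
Equip $D$ with the opposite Bruhat order.

(1) The map $\theta:(W^J\times W,\preceq)\to D$ is an isomorphism of graded posets.

(2) It restricts to an isomorphism of graded posets $Q_J\to D\cap\Adm(-w_S\la)$.
\end{thm}

\begin{proof}
By Proposition \ref{P:order}, $\theta(x',y')\ge\theta(x,y)$ if and only if the fiber $\{(x'v,y'v);\ v\in W_J\}$ contains a pair $(a,b)$ with $a\le x$ and $b\ge y$. This is the relation $(x',y')\preceq(x,y)$. Lemma \ref{L:length} matches the gradings, and (1) follows.

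The element $\theta(a,b)$ is a translation exactly when $a=b$, and then it equals $t^{-a\la}$. So by Proposition \ref{P:order}, $\theta(x,y)$ is admissible if and only if $y\le a\le x$ for some $a\in W$. This proves (2).
\end{proof}

\section{Geometric comparison}\label{s:geom}

Let $P\supset B$ be the parabolic subgroup of type $J$, with Levi subgroup $L\supset T$ and unipotent radical $U_P$. The next statement is due to Rietsch \cite{R} and to Goodearl and Yakimov \cite{GY}; the appendix of \cite{HL} translates their orders into $\preceq$. We obtain $\preceq$ directly by looking at one fiber of $\pi$. For related arguments with these fibers, see \cite{KLS2,BCMP}.

\begin{prop}\label{P:closure}
For $(x,y),(x',y')\in Q_J$, we have $\Pi^{x'}_{y'}\subset\Pi^x_y$ if and only if $(x',y')\preceq(x,y)$.
\end{prop}

\begin{proof}
The open Richardson variety $\Xo^{x'}_{y'}=(Bx'B\cap B^-y'B)/B$ is nonempty and dense in $X^{x'}_{y'}$. Choose lifts of $x'$ and $y'$ to $G$, and write an arbitrary point of $\Xo^{x'}_{y'}$ as $gB$ with $g\in B^-y'$. It suffices to show that $gP\in\Pi^x_y$ if and only if $(x',y')\preceq(x,y)$.

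Since $x'\in W^J$, conjugation by $x'$ takes $B\cap L$ into $B$. Hence $g\in Bx'B=Bx'U_P$. As $U_P$ acts trivially on $P/B$, we obtain
\[
g^{-1}X^x_y\cap P/B=(x')^{-1}X^x\cap(y')^{-1}X_y\cap P/B.
\]
The left side is nonempty exactly when $gP\in\Pi^x_y$. The right side is projective and $T$-stable, so it is nonempty exactly when it contains a fixed point $vB$ with $v\in W_J$. That means $x'v\le x$ and $y'v\ge y$.
\end{proof}

\section{$K$-theory comparison}\label{s:K}

\subsection{}\label{ss:conv}
We use topological equivariant $K$-theory with integer coefficients, as in \cite{KK2}; see \cite[Chapter 5]{CG} for classes of sheaves and pushforwards. We abbreviate $[\co_Z]$ to $[Z]$. Identities with denominators are read over the fraction field of $K_T(\pt)$.

Let $c(\beta)\in K_T(\pt)$ be the Euler class of a line of weight $\beta$. In the notation of \cite{LSS,HL} it is $1-e^\beta$. If $a$ is a smooth $T$-fixed point of a variety $Y$, let $c_a(Y)$ be the product of $c(\beta)$ over the tangent weights $\beta$ at $a$. The class of the point $a$ restricts to $c_a(Y)$ at $a$, and to zero at all other fixed points.

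If $Y$ is a $G$-variety, then $W$ acts semilinearly on $K_T(Y)$ by ring automorphisms, with $u[Z]=[uZ]$ and $(u\eta)|_{ua}=u(\eta|_a)$. The group $\etW$ acts on weights and on $K_T(\pt)$ through its quotient $W$.

\subsection{}\label{ss:Schub}
Let $\bK=\C((t))$ and $\bO=\C[[t]]$, let $I\subset G(\bO)$ be the preimage of $B$, and let $\Fl=G(\bK)/I$. For $z,w\in\etW$, let $\psi^z(w)$ be the restriction of the Schubert class $\psi^z\in K_T(\Fl)$ to the fixed point $w$. We need three basic properties from the theory of Kostant and Kumar \cite{KK2}, in the normalization of \cite[Section 2]{LSS}. Here $\al$ is the simple root of $s$.
\begin{align}
\psi^z(w)&=0\ \text{ unless } z\le w,\qquad \psi^z(z)=c_z(IzI/I);\label{E:supp}\\
\psi^{sz}(w)&=\frac{\psi^z(w)}{c(\al)}+\frac{s(\psi^z(sw))}{c(-\al)}\qquad\text{if } sz<z;\label{E:left}\\
\psi^{zs}(w)&=\frac{\psi^z(w)}{c(-w\al)}+\frac{\psi^z(ws)}{c(w\al)}\qquad\text{if } zs<z.\label{E:right}
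\end{align}
Property \eqref{E:supp} is \cite[Lemmas 2.3 and 2.5]{LSS}, since the inversions of $z$ are the tangent weights of its cell. Property \eqref{E:right} is \cite[Lemma 2.2]{LSS}.

Property \eqref{E:left} is the left recurrence of \cite[Remark 2.3]{LSS}. It is stated there for $sw<w$, so we recall why it holds for every $w$. The values $\psi^z(w)$ are the coefficients of the expansion $w=\sum_z\psi^z(w)A_z$ in the $K$-theoretic nil-Hecke ring. In that ring $s=1+c(\al)A_s$, and $A_sA_{sz}=A_z=-A_sA_z$ when $sz<z$. Comparing coefficients in $w=s\cdot sw$ gives
\[
\psi^{sz}(w)=s(\psi^{sz}(sw)),\qquad \psi^z(w)=e^\al\,s(\psi^z(sw))+c(\al)\,s(\psi^{sz}(sw)),
\]
and \eqref{E:left} follows.

In \cite{LSS} these formulas are given for a Kac-Moody Weyl group, such as $W_a$, and the full Kac-Moody torus. They restrict to $T$, on which every real affine root is nontrivial. They extend to $\etW$ because $\Omega$ permutes the simple affine roots, and because for $z\in W_a$ and $\tau\in\Omega$ the class $\psi^{z\tau}$ is supported on $W_a\tau$, with $\psi^{z\tau}(w\tau)=\psi^z(w)$.

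For the finite flag variety $G/B$, the recurrence \eqref{E:left} is the first of the formulas
\begin{align}
[X_{sy}]&=\frac{[X_y]}{c(\al)}+\frac{s[X_y]}{c(-\al)}\qquad\text{if } sy<y,\label{E:finL}\\
[X^{sx}]&=\frac{[X^x]}{c(-\al)}+\frac{s[X^x]}{c(\al)}\qquad\text{if } sx>x.\label{E:finR}
\end{align}
To get the second, write the first for $y=w_Sx$ and the simple root $-w_S\al$, apply $w_S$, and use $X^x=w_SX_{w_Sx}$. See \cite{MNS} for more on these left operators.

\subsection{}\label{ss:maps}
Let $\Gr=G(\bK)/G(\bO)$, with fixed points $t^\chi$ for $\chi\in X_*(T)$. Let $\Gr^\circ_\la$ be the $G(\bO)$-orbit of $t^{-\la}$, and let $\Gr_\la$ be its closure. The orbit is smooth and open in $\Gr_\la$, and its fixed points are the $t^\chi$ with $\chi\in-W\la$. Since $\Gr_\la$ is paved by Schubert cells, a class in $K_T(\Gr_\la)$ is determined by its restrictions to fixed points.

The map $p:G/P\to\Gr_\la$, $gP\mapsto gt^{-\la}$, is a $G$-equivariant closed embedding with image in $\Gr^\circ_\la$. The direct image under $p$ of an equivariant coherent sheaf is supported in the smooth locus. It therefore has a finite resolution by equivariant vector bundles, and this defines $p_*:K_T(G/P)\to K_T(\Gr_\la)$. Put
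\[
f=p\circ\pi:G/B\to\Gr_\la.
\]
The map $f_*=p_*\pi_*$ is $K_T(\pt)$-linear, commutes with $W$, and sends the class of a fixed point to the class of its image.

Let $K\subset G$ be a maximal compact subgroup containing the compact form of $T$. The map $q$ is the restriction to $\Gr_\la$ of $\Gr\simeq\Omega K\to LK/(K\cap T)\simeq\Fl$, where $\Omega K\subset LK$ are the groups of based and free polynomial loops. Each $t^\chi$ is a based loop, so
\begin{equation}\label{E:q}
(q^*\psi)|_{t^\chi}=\psi(t^\chi).
\end{equation}

\subsection{}
We come to the second induction. Note that $D=\{t^\chi u;\ \chi\in-W\la,\ u\in W\}$.

\begin{prop}\label{P:key}
For $(x,y)\in W^J\times W$, $\chi\in-W\la$ and $u\in W$, we have
\[
\psi^{\theta(x,y)}(t^\chi u)=f_*\bigl([X_y]\cdot u[X^x]\bigr)\big|_{t^\chi}.
\]
\end{prop}

\begin{proof}
First let $(x,y)=(1,w_S)$. Then $\theta(x,y)=m=t^\nu w_S$, where $\nu=-w_S\la$. The varieties $X_y$ and $uX^x$ are the points $w_SB$ and $uB$, and $f(w_SB)=t^\nu$. So the right side vanishes unless $u=w_S$ and $\chi=\nu$, and in that case it equals
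\begin{equation}\label{E:top}
c_{w_S}(G/B)\cdot c_{t^\nu}(\Gr^\circ_\la).
\end{equation}
By \eqref{E:supp}, the left side also vanishes unless $t^\chi u=m$, and then it equals $c_m(ImI/I)$. The preimage of $\Gr^\circ_\la$ in $\Fl$ is the union of the cells $IzI/I$ with $z\in D$, and the largest cell $ImI/I$ is open in it. This preimage is a bundle over $\Gr^\circ_\la$. Its fiber over $t^\nu$ is identified with $G/B$ by the $T$-equivariant map $gB\mapsto t^\nu gI$, which sends $w_S$ to $m$. Hence $c_m(ImI/I)$ equals \eqref{E:top}.

Now suppose that the formula holds for $(x,y)$, for all $\chi$ and $u$. Put $z=\theta(x,y)$ and $w=t^\chi u$.

Consider a move (L). We have $sw=t^{s\chi}su$. Since $f_*$ commutes with $s$, the inductive hypothesis gives
\[
s(\psi^z(sw))=s\Bigl(f_*\bigl([X_y]\cdot su[X^x]\bigr)\big|_{t^{s\chi}}\Bigr)=f_*\bigl(s[X_y]\cdot u[X^x]\bigr)\big|_{t^\chi}.
\]
Therefore, by \eqref{E:left} and \eqref{E:finL},
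\[
\psi^{sz}(w)=f_*\left(\Bigl(\frac{[X_y]}{c(\al)}+\frac{s[X_y]}{c(-\al)}\Bigr)\cdot u[X^x]\right)\bigg|_{t^\chi}=f_*\bigl([X_{sy}]\cdot u[X^x]\bigr)\big|_{t^\chi}.
\]

Consider a move (R). We have $ws=t^\chi us$ and $w\al=u\al$. Therefore, by \eqref{E:right} and \eqref{E:finR},
\[
\psi^{zs}(w)=f_*\left([X_y]\cdot u\Bigl(\frac{[X^x]}{c(-\al)}+\frac{s[X^x]}{c(\al)}\Bigr)\right)\bigg|_{t^\chi}=f_*\bigl([X_y]\cdot u[X^{sx}]\bigr)\big|_{t^\chi}.
\]
Both moves preserve the formula, so it holds for every pair by \ref{ss:moves}.
\end{proof}

\subsection{}
Let $(x,y)\in Q_J$. The Cohen-Macaulay varieties $X_y$ and $X^x$ meet properly with reduced intersection, so $[X_y][X^x]=[X^x_y]$; see \cite[Lemma 1]{Bri}. By \cite[Proposition 2.5 and Theorem 4.5]{KLS2}, the direct image of $\co_{X^x_y}$ under $\pi$ is $\co_{\Pi^x_y}$ and the higher direct images vanish. Thus
\begin{equation}\label{E:Pi}
\pi_*\bigl([X_y][X^x]\bigr)=[\Pi^x_y].
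\end{equation}
If $y\not\le x$, then $X_y\cap X^x$ and $\Pi^x_y$ are empty, and \eqref{E:Pi} holds with both sides zero.

\begin{thm}[{\cite[Theorem 5.7]{HL}}]\label{T:K}
For all $(x,y)\in W^J\times W$, the classes $p_*([\co_{\Pi^x_y}])$ and $q^*(\psi^{yt^{-\la}x^{-1}})$ in $K_T(\Gr_\la)$ are equal.
\end{thm}

\begin{proof}
We compare the restrictions to a fixed point $t^\chi\in\Gr_\la$. If $t^\chi\in\Gr^\circ_\la$, they agree by Proposition \ref{P:key} with $u=1$, together with \eqref{E:q} and \eqref{E:Pi}.

Otherwise $t^\chi\notin p(G/P)$, and the first class restricts to zero. The preimage of $\Gr_\la\setminus\Gr^\circ_\la$ in $\Fl$ is closed and $I$-stable. It contains $t^\chi$, hence every $z\le t^\chi$, and it contains no element of $D$. So $\theta(x,y)\not\le t^\chi$, and the second class restricts to zero by \eqref{E:supp} and \eqref{E:q}.
\end{proof}

\subsection{}
In this last subsection $[Z]$ denotes an equivariant fundamental class, $p_*$ is the Gysin map, and $\xi^z\in H^*_T(\Fl)$ is the Schubert class of \cite{KK1}.

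\begin{thm}[{\cite[Theorem 5.8]{HL}}]\label{T:H}
For all $(x,y)\in W^J\times W$, the classes $p_*([\Pi^x_y])$ and $q^*(\xi^{yt^{-\la}x^{-1}})$ in $H^*_T(\Gr_\la)$ are equal.
\end{thm}

\begin{proof}
The Euler class is now $c(\beta)=\beta$. With this reading, \eqref{E:supp}--\eqref{E:finR} hold for the cohomological Schubert classes \cite{KK1}; they are also the leading terms of the $K$-theoretic formulas under the Chern character. Formula \eqref{E:Pi} holds because, for $(x,y)\in Q_J$, the intersection $X_y\cap X^x$ is proper and reduced and $\pi:X^x_y\to\Pi^x_y$ is birational \cite[Lemma 3.1]{KLS2}. The properties of point classes, localization, $f_*$ and $q^*$ recorded in \ref{ss:conv} and \ref{ss:maps} hold in cohomology too. The proofs of Proposition \ref{P:key} and Theorem \ref{T:K} used nothing else, so they apply word for word.
\end{proof}

\end{document}
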